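# A short proof of the Avramov–Buchweitz–Sally formula for the Hilbert series of Ext

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avramov, Buchweitz and Sally computed the alternating sum of the Hilbert series of the modules $\operatorname{Ext}^i_R(M,N)$ whenever these vanish for large $i$. Their proof compares two spectral sequences. We prove the theorem in full generality by a telescoping sum and one induction. The error in the formula is a fixed rational function, and each passage to a further syzygy of $M$ lowers an upper bound for its degree by one. So the error is zero.

## 1. The theorem and its background

Let $R=\bigoplus_{n\ge0}R_n$ be a commutative graded ring, generated over a field $K=R_0$ by homogeneous elements $x_1,\dots,x_e$ of positive degrees $d_1,\dots,d_e$. Modules are finitely generated and graded, maps in exact sequences have degree $0$, and $X(a)_n=X_{a+n}$. We regard the Hilbert series $H_X(t)=\sum_n(\dim_KX_n)t^n$ as a rational function.

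**Theorem A** (Avramov–Buchweitz–Sally [ABS, Theorem 1]). *If $\operatorname{Ext}^i_R(M,N)=0$ for $i\gg0$, then*
$$
\sum_i(-1)^iH_{\operatorname{Ext}^i_R(M,N)}(t)=\frac{H_M(t^{-1})\,H_N(t)}{H_R(t^{-1})}.
$$

If $M$ has a finite free resolution $F$, this follows by taking the Euler characteristic of $\operatorname{Hom}_R(F,N)$. The difficulty is that $F$ may be infinite. The sum $\sum_i(-1)^iH_{\operatorname{Hom}(F_i,N)}$ then diverges as a Laurent series in $t$. It converges after re-expansion in $t^{-1}$, but the coefficients are then no longer dimensions, so one cannot take Euler characteristics degree by degree.

**The known proof.** The only previous proof of the general statement that I know is the original one. Later work such as [JST] quotes the theorem from [ABS]. That proof writes $R$ as a quotient of a polynomial ring $Q$ and uses:

1. a finite graded injective resolution $I$ of the canonical module $W$ of $Q$;
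2. the isomorphism $F\otimes_R\operatorname{Hom}_Q(N,I)\cong\operatorname{Hom}_Q(\operatorname{Hom}_R(F,N),I)$ and the two resulting spectral sequences;
3. a formula for the infinite alternating sum of the Hilbert series of Tor modules;
4. an argument that infinite Euler characteristics converge and are preserved from page to page;
5. a duality formula for the Hilbert series of $\operatorname{Ext}_Q(-,W)$, deduced from Hilbert's syzygy theorem.

**What is new.** Theorem A is due to [ABS]; the contribution here is the proof in §3. It dispenses with all five items. It uses only minimal free resolutions, the long exact sequences of Ext and Tor, and Hilbert's syzygy theorem. Every alternating sum in it is finite. The standard facts it needs are proved in §2.

Section 4, which is not needed for Theorem A, shows that the same method gives a common generalization of Theorem 1 and Proposition 2 of [ABS].

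**Related ideas.** Bounding Castelnuovo–Mumford regularity along a complex is a standard technique. It is applied to $\operatorname{Hom}(F,N)$, to bound the regularity of Hom and Ext modules, by Caviglia [C, §3.2] and by Chardin and Divaani-Aazar [CD]. The remainder on the left of (2) below is studied at $t=1$ by Jorgensen, Şega and Thompson [JST]. Here we estimate it at $t=\infty$.

## 2. Degree and regularity

The *degree* of a rational function is the degree of its numerator minus that of its denominator, with $\deg0=-\infty$. Thus $\deg(fg)=\deg f+\deg g$ and $\deg(f\pm g)\le\max\{\deg f,\deg g\}$.

Let $Q=K[T_1,\dots,T_e]$ with $\deg T_j=d_j$, and view $R$-modules as $Q$-modules through $T_j\mapsto x_j$. Put
$$
\beta_{p,n}(X)=\dim_K\operatorname{Tor}^Q_p(X,K)_n,\qquad
\operatorname{reg}X=\sup\{\,n-p:\beta_{p,n}(X)\ne0\,\}.
$$
By the syzygy theorem, the minimal $Q$-free resolution of $X$ has length at most $e$. Hence $\operatorname{reg}X$ is an integer, or $-\infty$ if $X=0$. We need three standard facts.

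**(a)** $\operatorname{reg}\bigoplus_kX(a_k)=\max_k(\operatorname{reg}X-a_k)$ for a finite direct sum.

This is immediate from the definition.

**(b)** If $0\to X'\to X\to X''\to0$ is exact, then $\operatorname{reg}X''\le\max\{\operatorname{reg}X,\ \operatorname{reg}X'-1\}$.

Indeed, the long exact sequence of Tor gives $\beta_{p,n}(X'')\le\beta_{p,n}(X)+\beta_{p-1,n}(X')$.

**(c)** $\deg H_X\le\operatorname{reg}X$.

Indeed, the minimal $Q$-free resolution gives
$$
H_X(t)=\frac{\sum_{p=0}^e\sum_n(-1)^p\beta_{p,n}(X)\,t^n}{\prod_{j=1}^e(1-t^{d_j})}.
$$
The numerator has degree at most $\operatorname{reg}X+e$, and the denominator has degree at least $e$.

## 3. Proof of Theorem A

Write
$$
X^*=\operatorname{Hom}_R(X,N),\qquad E^i=\operatorname{Ext}_R^i(M,N),\qquad
\phi(X)=\frac{H_X(t^{-1})H_N(t)}{H_R(t^{-1})}.
$$
Replacing $M$ by $M(a)$ multiplies both sides of the formula by $t^a$, so we may assume that $M$ vanishes in negative degrees.

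Break the minimal $R$-free resolution of $M$ into exact sequences
$$
0\to\Omega_{i+1}\to F_i\to\Omega_i\to0,\qquad\Omega_0=M.
$$
By minimality, $F_i$ has its generators in the same degrees as $\Omega_i$, and $\Omega_{i+1}\subseteq R_+F_i$. So $\Omega_i$ and $F_i$ vanish in degrees less than $i$. Since $\operatorname{Ext}^1_R(\Omega_i,N)\cong E^{i+1}$, we have exact sequences
$$
0\to\Omega_i^*\to F_i^*\to\Omega_{i+1}^*\to E^{i+1}\to0.\tag{1}
$$

**Step 1: the error telescopes.** The function $\phi$ is additive on short exact sequences, and $\phi(R(-a))=t^{-a}H_N=H_{R(-a)^*}$. Therefore
$$
\phi(\Omega_i)+\phi(\Omega_{i+1})=\phi(F_i)=H_{F_i^*}.
$$
Put $\delta_i=H_{\Omega_i^*}-\phi(\Omega_i)$. Then $\delta_0=H_{E^0}-\phi(M)$, and (1) gives $\delta_i+\delta_{i+1}=H_{E^{i+1}}$. Hence, for every $i\ge0$,
$$
\sum_{j=0}^i(-1)^jH_{E^j}-\phi(M)=(-1)^i\delta_i.\tag{2}
$$

**Step 2: its degree tends to $-\infty$.** Since $H_R(0)=1$, the function $H_{\Omega_i}(t)/H_R(t)$ vanishes to order at least $i$ at $t=0$. Substituting $t^{-1}$ for $t$ gives
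$$
\deg\phi(\Omega_i)\le\deg H_N-i.\tag{3}
$$

Choose $s\ge0$ with $E^j=0$ for $j>s$. Choose an integer $c$ with $c>\operatorname{reg}N$ and $c\ge s+\operatorname{reg}\Omega_s^*$. We claim that
$$
\operatorname{reg}\Omega_i^*\le c-i\qquad\text{for all }i\ge s.\tag{4}
$$
This holds for $i=s$. Suppose it holds for some $i\ge s$. The module $F_i^*$ is a finite sum of modules $N(a)$ with $a\ge i$, and (1) is a short exact sequence because $E^{i+1}=0$. So (a) and (b) give
$$
\operatorname{reg}\Omega_{i+1}^*\le\max\{\operatorname{reg}N-i,\ \operatorname{reg}\Omega_i^*-1\}\le c-i-1,
$$
which proves (4).

By (3), (4) and (c), we have $\deg\delta_i\le c-i$ for all $i\ge s$. But the left side of (2) is the same rational function for all $i\ge s$. It therefore has degree $-\infty$, so it is zero. ∎

## 4. A by-product: Ext need not vanish

Formulas (1)–(3) hold for all $M$ and $N$, once $M$ is shifted into nonnegative degrees. Estimating $\deg H_{\Omega_i^*}$ by local cohomology gives a more general statement.

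**Theorem B.** *Suppose that $\operatorname{Ext}^i_R(M,N)$ has Krull dimension at most $1$ for $i\gg0$. Then there is an integer $c$ such that, for all $i\ge0$,*
$$
\deg\Bigl(\sum_{j=0}^i(-1)^jH_{\operatorname{Ext}^j_R(M,N)}(t)-\frac{H_M(t^{-1})H_N(t)}{H_R(t^{-1})}\Bigr)\le c-i.
$$
*In particular, when all terms are expanded at $t=\infty$, the formula of Theorem A holds with its left side a convergent series in $\mathbb Z((t^{-1}))$.*

This contains Theorem A. It also contains [ABS, Proposition 2], which gives the convergence statement when $N$ has finite length. It applies to every pair $M,N$ if the singular locus of $R$ has dimension at most $1$, because $E^i$ is supported on that locus for $i>\dim R$. The hypothesis "dimension at most one" is familiar from regularity bounds for Tor and Ext; see [CD] and [CGN].

*Proof.* Let $\mathfrak m=R_+$ and $a_p(X)=\sup\{n:H^p_{\mathfrak m}(X)_n\ne0\}$. We use the following standard facts about a finitely generated graded module $X$.

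- One has $a_p(X)<\infty$ for all $p$, and $H^p_{\mathfrak m}(X)=0$ for $p>\dim X$ [BH, §§3.5–3.6].
- One has $\deg H_X\le\max_pa_p(X)$, by the Grothendieck–Serre formula for positively graded algebras [BH, Theorem 4.4.3].

Keep the notation and normalization of §3. By (2) and (3), it suffices to show that for each $p$ the sequence $a_p(\Omega_i^*)+i$ is bounded above.

Choose an integer $b\ge\max_pa_p(N)$. Then $a_p(F_i^*)\le b-i$ for all $p$ and $i$. Split (1) into exact sequences
$$
0\to\Omega_i^*\to F_i^*\to B_i\to0,\qquad
0\to B_i\to\Omega_{i+1}^*\to E^{i+1}\to0.
$$
The inclusions $\Omega_i^*\subseteq F_i^*$ and $B_i\subseteq F_{i+1}^*$ give $a_0(\Omega_i^*)\le b-i$ and $a_0(B_i)\le b-i-1$. The first sequence then gives
$$
a_1(\Omega_i^*)\le\max\{a_0(B_i),\,a_1(F_i^*)\}\le b-i.
$$
This settles $p=0,1$.

For $p\ge2$ and $i\gg0$ we have $H^p_{\mathfrak m}(E^{i+1})=0$, so the two sequences give
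$$
a_p(\Omega_{i+1}^*)\le a_p(B_i)\le\max\{\,b-i,\ a_{p+1}(\Omega_i^*)\,\}.
$$
Thus the assertion for $p+1$ implies the assertion for $p$. It is trivial for $p>\dim R$, so descending induction finishes the proof. ∎

**Example.** Let $R=K[x,y,u,v]/(xv-yu)$ with the standard grading, and let $M=N=R/(u,v)$. The computation in [ABS, §4] gives $E^0\cong E^1\cong M$, and $E^{2i}\cong K(2i)$ and $E^{2i+1}=0$ for $i\ge1$. The alternating sum is therefore $\sum_{i\ge1}t^{-2i}$. On the other side, $H_M=(1-t)^{-2}$ and $H_R=(1+t)(1-t)^{-3}$ give $\phi(M)=1/(t^2-1)$, whose expansion at infinity is the same series.
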